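\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\sJ}{\mathsf{J}}
\begin{document}
\begin{titlepage}
\vspace*{25mm}
\begin{center}
{\Large\bf DBI with Duality Monodromy:\\[3mm]
Primordial Magnetic Field at Bounded Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{15mm}
\begin{abstract}
We show that DBI inflation can generate a large scale magnetic field while avoiding both the strong coupling and the back reaction problems. The complex gauge coupling of the brane runs repeatedly around a loop with monodromy $M\in SL(2,\mathbb Z)$, as it does for a D3-brane circling 7-branes. The coupling is periodic up to duality and so stays bounded. For any loop with $|{\rm tr}\,M|>2$, we prove that a mode outside the sound horizon gains one power of the larger eigenvalue of $M$ per circuit, and that a finite fraction of its energy is magnetic. One loop is solved exactly. A variant with two gauge fields has the same spectrum and is weakly coupled at all times. In a high scale DBI background, with all charged states heavy during inflation, the present field at 1 Mpc can lie anywhere from $10^{-15}$ G to the CMB limit. The standard weak coupling bound for the same background is $3\times10^{-29}$ G. The analysis is in the four dimensional effective theory.
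\end{abstract}
\end{titlepage}

\section{Introduction}
Gamma ray observations of blazars indicate magnetic fields of at least about $10^{-16}$ G in intergalactic voids, for coherence lengths of a Mpc or more \cite{NV}. The CMB limits such fields to about a nanogauss \cite{PlanckB}. Inflation can account for the coherence length, provided that the conformal invariance of the Maxwell field is broken \cite{TW}.

The usual way to break it is a kinetic term $I^2F^2$ with time dependent $I$ \cite{Ratra}. This meets a well known dilemma \cite{DMR}. If $I$ grows, the field is mainly magnetic, but the charge $e/I$ is exponentially large at early times. If $I$ decreases, the field is mainly electric, and its energy spoils inflation before the magnetic part becomes useful. The dilemma has a model independent form \cite{FM,GK}. If $I\gtrsim1$ throughout, the field grows only during inflation, and its kinetic energy stays below that of the background, then the present amplitude at wave number $k$ obeys \cite{GK}
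\be\label{GK}
B_0\lesssim\sqrt3\,M_P\,\frac{k}{a_0}\,\frac{a_e}{a_0}.
\ee
Here $a_e$ is the scale factor at the end of inflation. For high scale inflation with prompt reheating this is of order $10^{-29}$ G at 1 Mpc.

Several ways around the dilemma have been proposed. They use a low inflation scale \cite{FJS}, growth after inflation \cite{KS}, or a modified speed of light \cite{Tasinato}. Two kinetically mixed photons were examined in \cite{FG}, with a negative conclusion. Recently Nandi and Choudhury obtained about $10^{-14}$ G at high scale by amplifying a hidden photon and mixing it with ours near the end of inflation \cite{NC} (see also \cite{Nandi}). The hidden photon still has an exponentially small kinetic term at early times, which is harmless only if no light field carries its charge.

In DBI inflation \cite{ST,AST} the problem was first taken up by Ganjali \cite{Ganjali}, who reported $3.7\times10^{-18}$ G at decoupling from the motion of the brane alone. Bamba, Ohta and Tsujikawa \cite{BOT} later showed that this motion can be absorbed in the time coordinate, so that it produces no field. A varying dilaton or axion does amplify the field \cite{BOT,LRS}, but the models so obtained are of the usual type and face the same dilemma.

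In this paper we use the fact that the coupling $\tau$ of a D3-brane is defined only up to $SL(2,\mathbb Z)$. The amplification depends on how far $\tau$ travels in the upper half plane. The strength of the interactions depends only on its position modulo $SL(2,\mathbb Z)$. On a loop with hyperbolic monodromy, $\tau$ travels arbitrarily far while its position modulo $SL(2,\mathbb Z)$ stays in a compact set. We show that this removes the dilemma. It needs only one photon, and it allows a complete lattice of charges.

To our knowledge the mechanism is new, but its ingredients are not. The spectrum for a power law $I$ goes back to \cite{Ratra}, and the role of duality in that model is discussed in \cite{Giovannini}. Scalars whose period acts on the photon by a duality were studied in \cite{HMR,SWaxion}, and hyperbolic twists appear in S-fold backgrounds \cite{IST}. A hyperbolic integer matrix also gives unlimited stretching in a bounded geometry in the fast dynamo of \cite{AZRS} and in the periodic flow cells of \cite{KR}.

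The next subsection recalls the background. In section 2 we find the spectrum, give the weakly coupled variant, check the back reaction and estimate the amplitude. Section 3 concerns reheating. The result for a general loop is proved in the appendix.

\subsection{Review of DBI inflation and duality}
In the Einstein frame, the action of a D3-brane moving along a path with coordinate $\phi$ is
\begin{align}\label{action}
S={}&-\int d^4x\left[\frac1f\sqrt{-\det\big(g_{\mu\nu}+f\partial_\mu\phi\partial_\nu\phi+\sqrt{f\tau_2}\,F_{\mu\nu}\big)}
+\sqrt{-g}\Big(V-\frac1f\Big)\right]\nonumber\\
&+\frac12\int\tau_1\,F\wedge F .
\end{align}
The warp factor $f$, the potential $V$ and the axio-dilaton $\tau=\tau_1+i\tau_2$ are functions of $\phi$. A unit charge couples as $\sqrt{2\pi}\int A$, so its fine structure constant is $1/(2\tau_2)$. The equations of motion are invariant under $SL(2,\mathbb Z)$, which acts on $\tau$ by fractional linear maps and leaves $g_{\mu\nu}$ and $\phi$ fixed \cite{duality}.

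For $F=0$ the background does not depend on $\tau$. In a flat FRW metric it obeys \cite{ST}
\be\label{bg}
\dot\phi=-\frac{2M_P^2}{\gamma}\frac{dH}{d\phi},\qquad
3M_P^2H^2=V+\frac{\gamma-1}{f},\qquad \gamma=\frac1{\sqrt{1-f\dot\phi^2}} .
\ee
The metric induced on the brane is
\be
-\gamma^{-2}dt^2+a^2d\vec x^{\,2}=a^2(-ds^2+d\vec x^{\,2}),\qquad ds=\frac{dt}{a\gamma}.
\ee
We write $r=-s=\int_t^\infty dt/(a\gamma)$ for the comoving sound horizon, and $\epsilon=-\dot H/H^2$.

Two backgrounds will serve as examples. The first is the late time solution of \cite{ST} used in \cite{Ganjali},
\be\label{bgA}
\phi\propto t^{-1},\qquad \gamma\propto t^2,\qquad a\propto t^{1/\epsilon},\qquad
r^{-1}=(1+\epsilon)\gamma aH .
\ee
The second has constant $\gamma$ and $\epsilon$ \cite{powerlaw}:
\be\label{bgB}
H\propto e^{-\sqrt{\epsilon\gamma/2}\,\phi/M_P},\qquad
f=\frac{\gamma^2-1}{2\epsilon\gamma M_P^2H^2},\qquad
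V=M_P^2H^2\Big(3-\frac{2\epsilon\gamma}{\gamma+1}\Big).
\ee
It solves (\ref{bg}) exactly, with $\dot\phi=\sqrt{2\epsilon/\gamma}\,M_PH$ and $r^{-1}=(1-\epsilon)\gamma aH$. The curvature spectrum is $\cP_\zeta\simeq\gamma H^2/(8\pi^2\epsilon M_P^2)$.

When the brane is carried around 7-branes, $\tau$ returns to itself only up to a duality \cite{BDS,DHIZ}. A D7-brane and a $(0,1)$ 7-brane have monodromies $M_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $M_2=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. A figure eight around the two therefore has
\be\label{cat}
M=M_1M_2^{-1}=\begin{pmatrix}2&1\\1&1\end{pmatrix},
\ee
with eigenvalues $\mu^{\pm1}$, where $\mu=(3+\sqrt5)/2$. We have in mind a brane which repeats such a loop while its potential decreases, as in monodromy inflation \cite{monodromy}. We take $f$, $V$ and $\tau$ as given effective functions, and assume that the directions transverse to the path are heavy.

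\section{DBI with Duality Monodromy}
To second order in $F$, the action (\ref{action}) is the Maxwell action in the induced metric,
\be\label{quad}
S=\int ds\,d^3x\left[\frac{\tau_2}{2}(\vec E^2-\vec B^2)+\tau_1\,\vec E\cdot\vec B\right],
\qquad \vec E=-\partial_s\vec A,\quad \vec B=\nabla\times\vec A .
\ee
We combine the momentum $\vec D=\tau_2\vec E+\tau_1\vec B$ and the field $\vec B$ into $\Psi=(D,B)^T$. The Hamiltonian density is then $\frac12\Psi^T\cM\Psi$, and a mode of wave number $k$ and helicity $h=\pm1$ obeys
\be\label{eom}
\partial_s\Psi=hk\,\sJ\cM(\tau)\,\Psi,\qquad
\cM=\frac1{\tau_2}\begin{pmatrix}1&-\tau_1\\-\tau_1&|\tau|^2\end{pmatrix},\qquad
\sJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\ee
For $g\in SL(2,\mathbb R)$ one has $\cM(g\cdot\tau)=g^{-T}\cM(\tau)g^{-1}$, and (\ref{eom}) is covariant under $\tau\to g\cdot\tau$, $\Psi\to g\Psi$.

The Bunch--Davies state is described by two real solutions $\Psi_{h,j}$, $j=1,2$, which become orthonormal with respect to $\cM$ as $x\equiv kr\to\infty$. The spectrum of the canonically normalized magnetic field is
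\be\label{PB}
\cP_B=\frac{k^4}{2\pi^2a^4}\,\cA(k),\qquad \cA=\frac{\tau_2}{2}\sum_{h,j}B_{h,j}^2 .
\ee
For constant $\tau$ one finds the vacuum value $\cA=1$, whatever the motion of the brane. This is the observation of \cite{BOT}.

Let $n$ be a real variable which counts circuits, with $n=0$ at the end of inflation, $r=r_e$. We assume that $\tau(n)$ is twice continuously differentiable and that
\be\label{loop}
\tau(n+1)=M\cdot\tau(n),\qquad M\in SL(2,\mathbb Z).
\ee
The timing of the circuits is arbitrary, except that $v=-dn/d\ln r$ satisfies
\be\label{timing}
0<v_1\le v\le v_2,\qquad |dv/d\ln r|\le v_3
\ee
for some constants $v_i$. We work in the duality frame in which the light charges after inflation are electric.

The mechanism can be read off from (\ref{eom}). Outside the sound horizon $\Psi$ is nearly constant. After one circuit, the brane is in the same local state as before, provided that we describe it by the fields $M^{-1}\Psi$. Each circuit thus multiplies the locally measured fields by $M^{-1}$.

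\subsection{Evaluation of the spectrum}
Let $n_k=-n|_{r=1/k}$ be the number of circuits between the horizon exit of the mode and the end of inflation. The following three statements are proved in the appendix. The constants in them depend on the loop and on the $v_i$, but not on $k$.

(i) Suppose that $|{\rm tr}\,M|>2$, and let $\mu>1$ be the larger modulus of the eigenvalues of $M$. There are positive constants $C_1,C_2$ such that at the end of inflation, for all sufficiently large $n_k$,
\be\label{main}
C_1\,\mu^{2n_k}\le\cA(k)\le C_2\,\mu^{2n_k}.
\ee
As $n_k\to\infty$, the magnetic fraction of the energy of the mode tends to
\be\label{chi}
\chi=\frac{\tau_2^2}{|\tau-z_-|^2}\bigg|_{n=0}>0,
\ee
where $z_-$ is the repelling fixed point of $M$ on the real axis.

(ii) If in addition $v$ is constant, then as $kr_e\to0$,
\be\label{index}
\cA=C(k)\,(kr_e)^{-2\nu}\,[1+o(1)],\qquad \nu=v\ln\mu ,
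\ee
where $C(k)$ is positive and periodic in $\ln k$. Apart from this modulation $\cP_B\propto k^{4-2\nu}$. The tilt depends on the monodromy and the period, but not on the shape of the loop.

(iii) If $|{\rm tr}\,M|\le2$, then $\cA\le C_3(1+n_k)^2$. So hyperbolic monodromy is also necessary for a growth exponential in $n_k$. A coupling which merely oscillates, and an axion which winds, both fall in this case.

Both of our backgrounds give constant $v$. In (\ref{bgA}), let each circuit lower $\ln\phi$ by $\delta$. In (\ref{bgB}), let each circuit have length $\Delta\phi$. Then, respectively,
\be\label{nu}
\nu=\frac{\epsilon\ln\mu}{(1+\epsilon)\,\delta},\qquad\qquad
\nu=\sqrt{\frac{2\epsilon}{\gamma}}\;\frac{M_P\ln\mu}{(1-\epsilon)\,\Delta\phi}.
\ee
These hold for every $0<\epsilon<1$.

To go further we diagonalize the monodromy. Since $M$ and $-M$ act alike on $\tau$, we may write $M=U\,{\rm diag}(\mu,\mu^{-1})\,U^{-1}$ with $U\in SL(2,\mathbb R)$. Define
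\be\label{Ydef}
w=n\ln\mu,\qquad \sigma=e^{-2w}\,(U^{-1}\!\cdot\tau),\qquad
Y=\begin{pmatrix}u\\ b\end{pmatrix}=\begin{pmatrix}e^{-w}&0\\0&e^{w}\end{pmatrix}U^{-1}\Psi .
\ee
By (\ref{loop}), $\sigma(n)$ is periodic. We have $\Psi^T\cM(\tau)\Psi=Y^T\cM(\sigma)Y$, and (\ref{eom}) becomes
\be\label{Yeq}
\frac{dY}{dx}=\frac{\nu}{x}\begin{pmatrix}1&0\\0&-1\end{pmatrix}Y-h\,\sJ\cM(\sigma)\,Y .
\ee

For the rest of section 2 we take the matrix (\ref{cat}), constant $\nu>0$, and the loop
\be\label{geo}
\tau(n)=M^n\cdot i,\qquad \cM=M^{-2n},
\ee
which is a closed geodesic of the modular surface. Since $M$ is symmetric, $U$ can be chosen to be a rotation, with $U_{22}^2=\mu/(1+\mu)$. Then $\sigma=i$, and (\ref{Yeq}) is the mode equation of \cite{Ratra}. By the Bessel recurrence relations its solutions are
\be\label{bessel}
u=h\sqrt{\frac{\pi x}{2}}\;{\cal C}_{\nu-1/2}(x),\qquad
b=\sqrt{\frac{\pi x}{2}}\;{\cal C}_{\nu+1/2}(x),
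\ee
where ${\cal C}$ is the Bessel function of the first or of the second kind. These two solutions are orthonormal at large $x$. At $n=0$ we have $\tau=i$ and $B=U_{21}u+U_{22}b$. The cross term cancels in the sum over helicities, so that, with $x=kr_e$,
\be\label{exact}
\cA=\frac{\pi x}{2}\Big[\chi\,|H^{(1)}_{\nu+1/2}(x)|^2+(1-\chi)\,|H^{(1)}_{\nu-1/2}(x)|^2\Big],
\qquad \chi=\frac{\mu}{1+\mu}\simeq0.72 .
\ee
For $x\ll1$ this reduces to
\be\label{small}
\cA=\chi\,c_\nu\,x^{-2\nu},\qquad c_\nu=\frac{4^\nu}{\pi}\,\Gamma\big(\nu+\tfrac12\big)^2 .
\ee
The spectrum is scale invariant for $\nu=2$, where $c_2=9$. The electric energy is smaller than the magnetic one, so there is no electric back reaction problem.

\subsection{A weakly coupled variant}
On the loop (\ref{geo}) the coupling is bounded but of order one. It can be made as small as we like by letting $M$ permute the electric charges of two photons. Replace (\ref{quad}) by
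\be\label{two}
S=\frac12\int ds\,d^3x\;\kappa_{ab}\,(\vec E^a\cdot\vec E^b-\vec B^a\cdot\vec B^b),\qquad
\kappa=\frac{M^{2n}}{2\bar\alpha},
\ee
where $\bar\alpha$ is a constant. Charges $Q\in\mathbb Z^2$ couple as $\sqrt{2\pi}\,Q_a\int A^a$. The gauge sector is invariant under
\be
n\to n+1,\qquad A\to M^{-1}A,\qquad Q\to MQ .
\ee
This preserves the charge lattice, and we take it to be a discrete gauge symmetry. At $n=0$ the kinetic matrix is diagonal, and we identify $A^1$ with the photon.

The combinations $U^TA$ decouple, with $I^2\propto e^{2w}$ and $I^2\propto e^{-2w}$. The canonical fields of the first obey (\ref{Yeq}) with $\sigma=i$. Those of the second obey the same equation with $\nu\to-\nu$, which is solved by $(u,b)\to(b,-u)$. At $n=0$ the photon is a rotation of these two independent fields, with weights $\chi$ and $1-\chi$. Hence its spectrum is again exactly (\ref{exact}), for any $\bar\alpha$. The total energy is twice that of the single photon model.

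\subsection{Charged states and back reaction}
In both models the fine structure constant of a particle of charge $Q\in\mathbb Z^2$ is
\be\label{alphaQ}
\alpha_Q=\bar\alpha\;Q^TM^{-2n}Q .
\ee
For the D3-brane, $Q$ lists the electric and magnetic charges and $\bar\alpha=1/2$. For (\ref{two}), $Q$ lists the two electric charges.

Let $j$ be the integer nearest to $n$, and change the basis of the lattice by $Q=M^jQ'$. The matrix in (\ref{alphaQ}) becomes $M^{-2(n-j)}$, whose eigenvalues lie between $\mu^{-1}$ and $\mu$. Therefore at every time,
\be\label{bounded}
\frac{\bar\alpha}{\mu}\,|Q'|^2\le\alpha_Q\le\mu\bar\alpha\,|Q'|^2 .
\ee
So the lattice always has a basis with $\alpha_Q\le2.62\,\bar\alpha$, and no nonzero charge has $\alpha_Q$ below $\alpha_*\equiv\bar\alpha/\mu$. For $\bar\alpha=1/137$ the basis charges have $\alpha_Q<0.02$ throughout inflation. By periodicity, bounds of the form (\ref{bounded}) hold for every loop (\ref{loop}), with other constants.

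We assume that along the loop the charged masses obey
\be\label{mass}
m_Q\ge m_*\sqrt{\alpha_Q/\alpha_*},\qquad m_*\gg\gamma H ,
\ee
where $\gamma H$ is the expansion rate in the proper time of the brane. This form is invariant under the monodromy. It is what one expects for a D3-brane which keeps a finite distance from the 7-branes, since a charge is the end of a string with tension proportional to $\sqrt{\alpha_Q}$. Any state lighter than a cutoff $\Lambda$ then has $\alpha_Q\le\alpha_*(\Lambda/m_*)^2$, independently of the duration of inflation.

We can now see why (\ref{GK}) does not apply. In the final duality frame $\tau_2\sim\mu^{-2|n|}$ at early times, so the hypothesis $I\gtrsim1$ fails. The purpose of that hypothesis is to keep the charged particles weakly coupled. Here, however, the charge which ends up as the electron is at early times an enormous multiple of the basis charges, with mass at least of order $m_*\mu^{|n|}$. It is not part of the low energy theory, and the states which are part of it obey (\ref{bounded}). For a single photon with $\tau=iI^2$ and $I\to0$ there is no such basis, since the lattice itself degenerates.

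Next consider the energy of the amplified modes, $x<1$, for $\nu\le2$. Modes with $x\gg1$ are adiabatic and give only the usual vacuum polarization. From (\ref{Yeq}),
\be
x\frac{d|Y|^2}{dx}=2\nu(u^2-b^2)\ge-2\nu|Y|^2 ,
\ee
so $x^{2\nu}|Y|^2$ increases with $x$. By Nicholson's integral, $|H^{(1)}_p(1)|$ increases with $|p|$. Hence $\sum_j|Y_j|^2$ at $x=1$ is at most its value for $\nu=2$, which is $13+2=15$. In the background (\ref{bgB}) the energy density in the frame of the brane therefore obeys
\be\label{rhoA}
\rho_A=\frac1{4\pi^2(ar)^4}\int^1 dx\,x^3\sum_j|Y_j|^2\le\frac{15\,\cN}{4\pi^2}\,(\gamma H)^4 .
\ee
Here $\cN=1/(4-2\nu)$ for $\nu<2$. For $\nu=2$, $\cN$ is the number of e-foldings of $r$ since the start of inflation.

At fixed $\Psi$ the gauge field adds $-a^3\rho_A/\gamma$ to the Lagrangian of the brane. That is, it shifts the tension $f^{-1}$ by $\rho_A$. Comparing with $\rho+p=2\epsilon M_P^2H^2$, we define
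\be\label{Delta}
\Delta\equiv\frac{\gamma\rho_A}{\rho+p}\le15\,\cN\,\gamma^4\,\cP_\zeta .
\ee
This one number controls the back reaction. The relative change of the tension is $f\rho_A=(1-\gamma^{-2})\Delta$, and this is also the expansion parameter of the Born--Infeld action. The force due to $\tau(\phi)$ does work at a rate of at most $2\nu H\rho_A/\gamma$. This is a fraction $2\nu\Delta/(3\gamma^2)$ of the Hubble friction term $3H(\rho+p)$.

Finally we estimate pair creation. The typical field strength is $\sqrt{2\rho_A}$. By (\ref{mass}) and (\ref{rhoA}), the Schwinger exponent is
\be
\frac{\pi m_Q^2}{\sqrt{4\pi\alpha_Q}\,\sqrt{2\rho_A}}\gtrsim
\frac{1}{\sqrt{\alpha_*\cN}}\,\sqrt{\frac{\alpha_Q}{\alpha_*}}\,\Big(\frac{m_*}{\gamma H}\Big)^2 .
\ee
For $m_*=20\,\gamma H$ and $\cN\le5$ this is at least $400$, and it grows with the charge. The masses also vary adiabatically, because $m_*\gg\gamma H$. So no appreciable conductivity develops during inflation.

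\subsection{Estimating the amplitude}
We take the background (\ref{bgB}) with $\epsilon=1/60$ and $\gamma=10$. It has $n_s=1-2\epsilon/(1-\epsilon)=0.966$, a tensor to scalar ratio of about $16\epsilon/\gamma=0.027$, and sound speed $0.1$. These values are compatible with \cite{CMB}. The normalization $\cP_\zeta=2.1\times10^{-9}$ gives $H=1.7\times10^{-5}M_P$ when the scale $0.05\,{\rm Mpc}^{-1}$ leaves the sound horizon. The choice $m_*=20\,\gamma H$ then corresponds to $3\times10^{-3}M_P$.

For instantaneous reheating with $g_*=106.75$, entropy conservation gives
\be
\frac{a_e}{a_0}=\frac{1.44\times10^{-13}\,{\rm GeV}}{\sqrt{H_eM_P}} .
\ee
Inflation then ends $58.6$ e-foldings after that exit, with $H_e=6.3\times10^{-6}M_P$. The last amplified mode, $k_e=1/r_e$, has
\be
\frac{k_e}{a_0}=5.5\times10^{23}\,{\rm Mpc}^{-1},\qquad
\Big(\frac{k_e}{a_0}\Big)^2=6.4\times10^{-10}\,{\rm G},
\ee
where $1\,{\rm G}=1.95\times10^{-20}\,{\rm GeV}^2$. From (\ref{PB}) and (\ref{small}), the present amplitude $B_0=\cP_B^{1/2}$ is
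\be\label{B0}
B_0(k)=\sqrt{\frac{\cG\chi\,c_\nu}{2\pi^2}}\;\Big(\frac{k_e}{a_0}\Big)^2\Big(\frac{k}{k_e}\Big)^{2-\nu}.
\ee
The factor $\cG$ accounts for the change of the coupling after inflation and is derived in section 3. It is $68.5$ for the D3-brane, and $1$ for the model (\ref{two}) with $\bar\alpha=1/137$. At $k/a_0=1\,{\rm Mpc}^{-1}$ we obtain:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\nu$ & $\Delta\phi/M_P$ & $n_k$ & $B_0$, D3-brane & $B_0$, two photons & bound on $\Delta$\\
\hline
$1.75$ & $0.032$ & $99$ & $3\times10^{-15}$ G & $3\times10^{-16}$ G & $7\times10^{-4}$\\
$1.8$ & $0.031$ & $102$ & $4\times10^{-14}$ G & $5\times10^{-15}$ G & $8\times10^{-4}$\\
$1.9$ & $0.030$ & $108$ & $1\times10^{-11}$ G & $1\times10^{-12}$ G & $2\times10^{-3}$\\
$2$ & $0.028$ & $114$ & $3\times10^{-9}$ G & $4\times10^{-10}$ G & $2\times10^{-2}$\\
\hline
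\end{tabular}
\end{center}
The last column holds over these $58.6$ e-foldings and should be doubled for two photons. For $\nu=2$ we used $\cN=60$.

About a hundred circuits thus cover the whole range between the blazar and CMB limits. For the same background, (\ref{GK}) gives $3\times10^{-29}$ G, which the entries exceed by a factor of about $10^{13}$ or more. At the scale considered in \cite{Ganjali}, $k/a_{dec}=10^{-33}$ GeV, even the smallest entry corresponds to $B_{dec}\simeq10^{-9}$ G.

A large $\gamma$ is not essential. At fixed $H_e$ and $\cP_\zeta$, the amplitude scales as $\gamma^\nu$ and the bound on $\Delta$ as $\gamma^4$. For $\gamma\to1$ and $\nu=1.9$, the D3-brane gives about $10^{-13}$ G with $\Delta<2\times10^{-7}$.

\section{Reheating Stage}
At the end of inflation the brane must leave the loop and reach a point where ordinary charges are light. A simple example is a D3-brane falling towards a stack of D7-branes. There $\tau_2$ grows, and the stretched strings become light, weakly coupled electrons.

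The large scale field is insensitive to the details. Suppose that this stage lasts about a Hubble time, so that $|\Delta s|\lesssim\gamma r_e$. By (\ref{eom}), the relative change of $\Psi$ is at most of order $k|\Delta s|\max\|\cM\|$, which is about $10^{-21}$ at 1 Mpc. So $B$ is conserved, and the canonical field $\sqrt{\tau_2}\,B$ changes only through $\tau_2$. Its spectrum is multiplied by
\be
\cG=\frac{\tau_2({\rm today})}{\tau_2(n=0)} .
\ee
For the loop (\ref{geo}) this is $137/2$. The gauge field energy grows by at most the same factor, and remains below $0.1\,\Delta$ of the total. Once a plasma forms, it removes the electric field and freezes the magnetic flux, which gives (\ref{B0}).

It was argued in \cite{HMR} that a light axion in our vacuum cannot have a duality monodromy, because it would turn the light chiral fermions into dyons. Our loop does not pass through the present vacuum. It must lie where all charged states are heavy, as in (\ref{mass}), so in a Standard Model embedding the electroweak symmetry would have to be strongly broken along it. We have not constructed such an embedding. As in \cite{Ganjali,BOT}, we identify the world volume field with the photon. If it is only one component of the photon, (\ref{B0}) is multiplied by the corresponding overlap.

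\section{Conclusion}
The motion of the brane in DBI inflation does not by itself produce a magnetic field, but its duality monodromy can. For any hyperbolic loop, the spectrum on large scales is the vacuum spectrum times $\mu^{2n_k}$, up to bounded factors. The set of couplings of the charged states is periodic, and in the two photon model the light states are weakly coupled at all times. In the example of section 2.4 the field reaches the observed range at a high inflation scale, with small back reaction.

The spectra follow from the quadratic action under the stated hypotheses. The functions $f$, $V$ and $\tau$, the mass bound (\ref{mass}) and the reheating history are inputs, and it remains to obtain them from a compactification. We have also not computed the curvature perturbation sourced by the gauge field \cite{BNP}, or the baryon isocurvature which arises if the field passes through the electroweak crossover as a hypermagnetic field \cite{KUY}. Both are observational tests common to inflationary magnetogenesis, and they may restrict the allowed values of $\nu$ and $\gamma$.

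\section{Appendix}
Here we prove statements (i)--(iii) of section 2.1. We fix $h$ and consider real solutions of (\ref{eom}). A prime denotes $d/d\ln r$. All constants are independent of $k$.

We begin inside the horizon. The canonical fields $Z=\sqrt{\tau_2}\,(E,B)^T$ satisfy $|Z|^2=\Psi^T\cM\Psi$ and
\be
\frac{dZ}{dx}=-h\sJ Z+\frac{\Omega}{x}Z,\qquad
\Omega=-\frac1{2\tau_2}\begin{pmatrix}\tau_2'&2\tau_1'\\0&-\tau_2'\end{pmatrix}.
\ee
The quantities $\tau_1'/\tau_2$ and $\tau_2'/\tau_2$ are the components of the velocity of $\tau$ in an orthonormal frame of the hyperbolic metric. Since $M$ is an isometry, (\ref{loop}) and (\ref{timing}) imply that the speed and the covariant acceleration are bounded. Hence $\Omega$ and $\Omega'$ are bounded.

Let $\Sigma$ be the symmetric part of $\Omega$. It is traceless, so it anticommutes with $\sJ$. Then
\be\label{a1}
\frac{d|Z|^2}{dx}=\frac2x\,Z^T\Sigma Z,\qquad
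\frac{d}{dx}\big(Z^T\sJ\Sigma Z\big)=-2h\,Z^T\Sigma Z+O\big(|Z|^2/x\big).
\ee
The combination ${\cal E}=|Z|^2+(h/x)\,Z^T\sJ\Sigma Z$ therefore obeys
\be
\frac{d{\cal E}}{dx}=O(x^{-2})\,|Z|^2,\qquad {\cal E}=\big(1+O(x^{-1})\big)|Z|^2 .
\ee
Beyond some fixed $x_1$, the derivative of $\ln{\cal E}$ is $O(x^{-2})$ and so is integrable. Thus $|Z|^2$ has a limit $\|\Psi\|^2$ as $x\to\infty$, and this limit is a positive definite quadratic form on the space of solutions. The vacuum solutions $\Psi_{h,j}$ are an orthonormal basis for it. Between any fixed $x_0>0$ and $x_1$, the first equation in (\ref{a1}) bounds the change of $\ln|Z|^2$. Hence there is a constant $c=c(x_0)$ such that every solution obeys
\be\label{a2}
c^{-1}\|\Psi\|^2\le\Psi^T\cM\Psi\big|_{x=x_0}\le c\,\|\Psi\|^2 .
\ee

Now let $M$ be hyperbolic, and follow the mode outside the horizon. Put
\be
K=\max_n\|\cM(\sigma(n))\|\ge1,\qquad x_0=K^{-1}\ln\tfrac32,\qquad X=e^{w(x_0)-w(x)}\,Y .
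\ee
The maximum is finite because $\sigma$ is periodic. Equation (\ref{Yeq}), which holds also for varying $\nu=v\ln\mu$, gives
\be\label{a3}
-\frac{dX}{dx}=-\frac{2\nu}{x}\begin{pmatrix}1&0\\0&0\end{pmatrix}X+h\,\sJ\cM(\sigma)X .
\ee
As $x$ decreases the first term can only reduce $|X|$. So for $x\le x_0$ we have $|X|\le e^{K(x_0-x)}|Y(x_0)|\le\frac32|Y(x_0)|$. We insert this into the two components of (\ref{a3}) and integrate. With $\nu_1=v_1\ln\mu$,
\begin{align}
|X_2(x)-b(x_0)|&\le\tfrac12\,|Y(x_0)|,\label{a4}\\
|X_1(x)|&\le\left[\Big(\frac{x}{x_0}\Big)^{2\nu_1}+\frac{3K}{2}\int_x^{x_0}\Big(\frac xy\Big)^{2\nu_1}dy\right]|Y(x_0)| .\label{a5}
\end{align}
The bracket in (\ref{a5}) tends to zero as $x\to0$. By (\ref{a4}), $X_2(x)=\ell\,Y(x_0)$, where $\ell$ is a row vector within distance $\frac12$ of $(0,1)$. In particular $\frac12\le|\ell|\le\frac32$.

Let $W$ be the matrix whose columns are the two vacuum solutions $Y_j(x_0)$. The eigenvalues of $\cM(\sigma)$ lie between $K^{-1}$ and $K$. By (\ref{a2}), those of $WW^T$ lie between $(cK)^{-1}$ and $cK$. Therefore
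\be\label{a6}
\frac1{4cK}\le\sum_jX_{j,2}^2=\ell\,WW^T\ell^T\le\frac{9cK}{4},\qquad
\sum_jX_{j,1}^2\to0\quad(x\to0).
\ee

At the end of inflation $x=kr_e$ and $w=0$, so $\Psi=e^{-w(x_0)}UX$. The ratio of $e^{-w(x_0)}$ to $\mu^{n_k}$ lies between $x_0^{v_2\ln\mu}$ and $1$. The magnetic component is
\be\label{a7}
B=e^{-w(x_0)}\,(U_{21}X_1+U_{22}X_2).
\ee
Here $U_{22}\neq0$. Otherwise $(1,0)^T$ would be an eigenvector of $M$, which would then be a triangular integer matrix with trace $\pm2$. Equations (\ref{a6}) and (\ref{a7}) now give (\ref{main}). Moreover, as $kr_e\to0$ the field is dominated by the second column of $U$, which is $U_{22}(z_-,1)^T$. Since $\Psi^T\cM\Psi=|D-\tau B|^2/\tau_2$, the magnetic fraction tends to (\ref{chi}). This proves (i).

For constant $v$ we have $X=(x/x_0)^\nu Y$ and $n=-v\ln(x/kr_e)$. By (\ref{a3}), $X_2$ has a bounded derivative. So the limits $L_{h,j}=\lim_{x\to0}x^\nu b_{h,j}$ exist, uniformly in $k$. This gives (\ref{index}) with
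\be
C(k)=\tfrac12\,\tau_2(0)\,U_{22}^2\sum_{h,j}L_{h,j}^2 ,
\ee
which is positive by (\ref{a6}). Replacing $k$ by $e^{1/v}k$ shifts $n$ by one at fixed $x$. This leaves (\ref{Yeq}) and the vacuum condition unchanged, so $C$ has period $1/v$ in $\ln k$. This proves (ii).

Finally, if $|{\rm tr}\,M|\le2$, then $\|M^m\|$ grows at most linearly in $m$. Use a power of $M$ to pass to the frame in which $\tau$ lies on a fixed circuit of the loop when $x=1$. After $m$ further circuits, $\|\cM\|\le{\rm const}\,(1+m)^2$, and $m\le v_2\ln(1/x)$. Hence $\int^1\|\cM\|\,dx$ is bounded. By (\ref{eom}), (\ref{a2}) and Gronwall's inequality, the vacuum solutions stay bounded in this frame. Their final energy $\Psi^T\cM\Psi$ is then at most ${\rm const}\,(1+n_k)^2$. The energy is the same in every frame and is not less than $\tau_2B^2$, which proves (iii).

\begin{thebibliography}{99}
\bibitem{NV} A.~Neronov and I.~Vovk, Science {\bf 328} (2010) 73 [arXiv:1006.3504].
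\bibitem{PlanckB} Planck Collaboration, ``Planck 2015 results. XIX. Constraints on primordial magnetic fields,'' Astron.\ Astrophys.\ {\bf 594} (2016) A19.
\bibitem{TW} M.~S.~Turner and L.~M.~Widrow, Phys.\ Rev.\ D {\bf 37} (1988) 2743.
\bibitem{Ratra} B.~Ratra, Astrophys.\ J.\ {\bf 391} (1992) L1.
\bibitem{DMR} V.~Demozzi, V.~Mukhanov and H.~Rubinstein, JCAP {\bf 0908} (2009) 025 [arXiv:0907.1030].
\bibitem{FM} T.~Fujita and S.~Mukohyama, ``Universal upper limit on inflation energy scale from cosmic magnetic field,'' arXiv:1205.5031.
\bibitem{GK} D.~Green and T.~Kobayashi, ``Constraints on primordial magnetic fields from inflation,'' arXiv:1511.08793, eq.~(3.15).
\bibitem{FJS} R.~J.~Z.~Ferreira, R.~K.~Jain and M.~S.~Sloth, ``Inflationary magnetogenesis without the strong coupling problem,'' arXiv:1305.7151.
\bibitem{KS} T.~Kobayashi and M.~S.~Sloth, ``Early cosmological evolution of primordial electromagnetic fields,'' arXiv:1903.02561.
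\bibitem{Tasinato} G.~Tasinato, ``A scenario for inflationary magnetogenesis without strong coupling problem,'' arXiv:1411.2803.
\bibitem{FG} R.~Z.~Ferreira and J.~Ganc, ``Inflationary dynamics of kinetically-coupled gauge fields,'' arXiv:1411.5362.
\bibitem{NC} D.~Nandi and D.~Choudhury, ``Dark photon-assisted primordial magnetogenesis,'' arXiv:2605.22174.
\bibitem{Nandi} D.~Nandi, ``Helical inflationary magnetogenesis through the dark photon portal,'' arXiv:2611.41484.
\bibitem{ST} E.~Silverstein and D.~Tong, Phys.\ Rev.\ D {\bf 70} (2004) 103505 [hep-th/0310221].
\bibitem{AST} M.~Alishahiha, E.~Silverstein and D.~Tong, Phys.\ Rev.\ D {\bf 70} (2004) 123505 [hep-th/0404084].
\bibitem{Ganjali} M.~A.~Ganjali, ``DBI with primordial magnetic field in the sky,'' JHEP {\bf 0509} (2005) 004 [hep-th/0509032].
\bibitem{BOT} K.~Bamba, N.~Ohta and S.~Tsujikawa, ``Generic estimates for magnetic fields generated during inflation including Dirac-Born-Infeld theories,'' arXiv:0805.3862.
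\bibitem{LRS} D.~Langlois, S.~Renaux-Petel and D.~A.~Steer, ``Multi-field DBI inflation: introducing bulk forms and revisiting the gravitational wave constraints,'' arXiv:0902.2941.
\bibitem{Giovannini} M.~Giovannini, ``Electric-magnetic duality and the conditions of inflationary magnetogenesis,'' arXiv:0911.0896.
\bibitem{HMR} B.~Heidenreich, J.~McNamara and M.~Reece, ``Non-standard axion electrodynamics and the dual Witten effect,'' arXiv:2309.07951.
\bibitem{SWaxion} C.~Cs\'aki {\it et al.}, ``The Seiberg-Witten axion,'' arXiv:2411.15312.
\bibitem{IST} G.~Inverso, H.~Samtleben and M.~Trigiante, ``Type II supergravity origin of dyonic gaugings,'' arXiv:1612.05123.
\bibitem{AZRS} V.~I.~Arnold, Ya.~B.~Zeldovich, A.~A.~Ruzmaikin and D.~D.~Sokolov, Sov.\ Phys.\ JETP {\bf 54} (1981) 1083.
\bibitem{KR} A.~M.~Kraynik and D.~A.~Reinelt, Int.\ J.\ Multiphase Flow {\bf 18} (1992) 1045.
\bibitem{duality} G.~W.~Gibbons and D.~A.~Rasheed, hep-th/9509141; A.~A.~Tseytlin, hep-th/9602064; M.~B.~Green and M.~Gutperle, hep-th/9602077.
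\bibitem{powerlaw} M.~Spali\'nski, hep-th/0702196; L.~P.~Chimento and R.~Lazkoz, arXiv:0711.0712.
\bibitem{BDS} T.~Banks, M.~R.~Douglas and N.~Seiberg, ``Probing F-theory with branes,'' hep-th/9605199.
\bibitem{DHIZ} O.~DeWolfe, T.~Hauer, A.~Iqbal and B.~Zwiebach, hep-th/9812028.
\bibitem{monodromy} E.~Silverstein and A.~Westphal, arXiv:0803.3085; B.~Shlaer, arXiv:1211.4024; G.~D'Amico, R.~Gobbetti, M.~Kleban and M.~Schillo, arXiv:1211.4589.
\bibitem{CMB} Planck Collaboration, arXiv:1807.06211 and arXiv:1905.05697; BICEP/Keck Collaboration, arXiv:2110.00483.
\bibitem{BNP} N.~Barnaby, R.~Namba and M.~Peloso, arXiv:1202.1469.
\bibitem{KUY} K.~Kamada, F.~Uchida and J.~Yokoyama, arXiv:2012.14435.
\end{thebibliography}
\end{document}
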